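\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\calR}{\mathcal{R}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title{Robin eigenvalue ratios: convex counterexamples\\
from Rellich's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Sun showed that the ratio of the first two Robin eigenvalues
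can increase on any given compact interval of positive parameters,
contrary to a conjecture of Laugesen. We give a shorter proof, based
on Rellich's identity and two explicit Dirichlet eigenfunctions of a
triangle. The conclusion is also stronger: the domain is a convex
polytope, a quadrilateral in the plane, and the ratio increases on a
whole half-line. This answers their question about convex domains in
the negative. A condensed proof of their monotonicity theorem for
boxes is included.
\end{abstract}

\section{Introduction and main results}

For a bounded connected Lipschitz domain $\Omega\subset\R^n$ with
outward unit normal $\nu$, and for $\alpha>0$, the Robin problem
\[
\begin{cases}
 -\Delta u=\lambda u&\text{in }\Omega,\\
 \partial_\nu u+\alpha u=0&\text{on }\partial\Omega
\end{cases}
\]
is defined by the quadratic form
$\int_\Omega\abs{\nabla u}^2\dd x+\alpha\int_{\partial\Omega}u^2\dd S$
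on $H^1(\Omega)$. Denote its eigenvalues, counted with multiplicity, by
$0<\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\le\cdots$, and the
Dirichlet eigenvalues by
$\Lambda_1(\Omega)<\Lambda_2(\Omega)\le\cdots$. All eigenfunctions are
taken real and normalized in $L^2$. This paper concerns the function
\[
 \calR_\Omega(\alpha)
 =\frac{\lambda_2(\Omega;\alpha)}{\lambda_1(\Omega;\alpha)},
 \qquad\alpha>0.
\]

Bounds for the Dirichlet ratio $\Lambda_2/\Lambda_1$ originate with
Payne, P\'olya and Weinberger~\cite{PPW}, and Ashbaugh and
Benguria~\cite{AB} proved that it is largest for the ball. On a fixed
domain, $\calR_\Omega$ runs from $+\infty$ at $\alpha=0^+$ to
$\Lambda_2/\Lambda_1$ at $\alpha=+\infty$.
Laugesen~\cite[Conjecture~B]{Laugesen} conjectured that it always
decreases in between.

Dai and Sun confirmed the conjecture for balls~\cite{DaiSunBalls} and
for boxes~\cite[Theorem~1.2]{DaiSun}, and disproved it in
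general~\cite[Theorem~1.1]{DaiSun}. For $n\ge2$ and
$0<\alpha_-<\alpha_+$, they found a bounded connected Lipschitz
polyhedral domain, a simply connected polygon if $n=2$, whose ratio is
$C^1$ near $[\alpha_-,\alpha_+]$ and has positive derivative on that
interval. Their domain consists of two unequal cubes joined by a thin
passage, and most of their proof is an analysis of the Robin spectrum
as the passage closes. They asked whether the conjecture holds for
convex domains~\cite[Section~4]{DaiSun}.

The following theorem contains their counterexample theorem, for every
$\alpha_+$, and answers that question.

\begin{theorem}\label{thm:counterexample}
For every $n\ge2$ and $\alpha_->0$ there is a bounded convex polytope
$\Omega\subset\R^n$ such that $\calR_\Omega$ is real analytic in a
neighborhood of $[\alpha_-,+\infty)$ and
\[
 \calR_\Omega'(\alpha)>0\qquad\text{for all }\alpha\ge\alpha_-.
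\]
For $n=2$, the polytope is a quadrilateral.
\end{theorem}

For completeness we also prove the second theorem of~\cite{DaiSun}.
Here we only shorten the original argument.

\begin{theorem}[Dai and Sun]\label{thm:boxes}
Let $B=\prod_{j=1}^n(-t_j,t_j)$, where $n\ge1$ and $t_j>0$, and put
$T=\max_jt_j$. The ratio $\calR_B$ is smooth and has negative
derivative on $(0,+\infty)$. It tends to $+\infty$ as
$\alpha\downarrow0$, and to $1+3T^{-2}/\sum_jt_j^{-2}$ as
$\alpha\to+\infty$.
\end{theorem}

The idea behind Theorem~\ref{thm:counterexample} is that a dilation
moves $[\alpha_-,+\infty)$ as far to the right as we like, so only
large parameters matter. Let $\phi_1,\phi_2$ be the first two
Dirichlet eigenfunctions of a convex domain on which $\Lambda_2$ is
simple. Then
\begin{equation}\label{eq:limit}
 \lim_{\alpha\to+\infty}
 \alpha^2\,\frac{\calR_\Omega'(\alpha)}{\calR_\Omega(\alpha)}
 =\frac{F_2}{\Lambda_2}-\frac{F_1}{\Lambda_1},
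 \qquad F_k=\int_{\partial\Omega}(\partial_\nu\phi_k)^2\dd S.
\end{equation}
If every face touches a ball of radius $r$, Rellich's identity gives
$F_k/\Lambda_k=2/r$, and the limit is zero. If exactly one face
$\Gamma$ lies farther away, the limit is positive as soon as
$\partial_\nu\phi_2$ is smaller than $\partial_\nu\phi_1$ in
$L^2(\Gamma)$. On a right isosceles triangle, this inequality holds
pointwise near the right angle. A slight bend in one leg turns that
part of the boundary into a separate face.

No passage is involved. Thus the cutoff functions, the bracketing,
the small-window estimate and the concavity argument for derivatives
in~\cite{DaiSun} are not needed, nor are the Robin eigenvalues of an
interval. The only change of domain is a monotone one for the
Dirichlet problem.

The tools are known. Filinovskiy~\cite{Filinovskiy} obtained the limit
$\alpha^2\lambda_k'\to F_k$ underlying \eqref{eq:limit} on $C^3$
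domains, and Ognibene~\cite{Ognibene} proved the corresponding
eigenvalue expansion on Lipschitz domains. We include a short proof of
the limit for convex domains. Rellich's identity~\cite{Rellich} was
applied face by face on polytopes by M\'etras~\cite{Metras}, following
work of Christianson~\cite{Christianson} on triangles. Our
contribution is to use these tools to decide the sign of $\calR'$, and
to find a polytope on which the sign is positive.

Section~\ref{sec:limit} proves \eqref{eq:limit} and the criterion
involving one face. Section~\ref{sec:boxes} treats boxes and is not
used elsewhere. Section~\ref{sec:counterexample} gives the
quadrilateral and proves Theorem~\ref{thm:counterexample}.

\section{Dirichlet limits and logarithmic derivatives}
\label{sec:limit}

Let $\Omega$ be a bounded convex domain. We use three classical facts.
\begin{itemize}
\item[(a)] $\lambda_k(\Omega;\alpha)\uparrow\Lambda_k(\Omega)$ as
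$\alpha\to+\infty$; see \cite[Section~1.1]{Ognibene}.
\item[(b)] Where $\lambda_k(\Omega;\alpha)$ is simple, it is analytic
in $\alpha$, with derivative $\int_{\partial\Omega}u^2\dd S$, where $u$
is its eigenfunction \cite[Chapter~VII, Section~4]{Kato}.
\item[(c)] If $v\in H_0^1(\Omega)$ and $\Delta v\in L^2(\Omega)$, then
$v\in H^2(\Omega)$ and
$\norm{v}_{H^2(\Omega)}\le C\norm{\Delta v}_{L^2(\Omega)}$, where $C$
depends only on $n$ and an upper bound for the diameter of $\Omega$
\cite[Theorem~3.1.2.1, and Theorem~3.2.1.2 with its proof]{Grisvard}.
\end{itemize}

\begin{lemma}\label{lem:limit}
Suppose that $\Lambda_k(\Omega)$ is simple, with eigenfunction
$\phi_k$. Then $\lambda_k(\alpha)=\lambda_k(\Omega;\alpha)$ is analytic
for large $\alpha$, and
\[
 \alpha^2\lambda_k'(\alpha)\longrightarrow
 F_k=\int_{\partial\Omega}(\partial_\nu\phi_k)^2\dd S
 \qquad(\alpha\to+\infty).
\]
\end{lemma}

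\begin{proof}
Write $\norm{\cdot}_\partial$ for the norm of $L^2(\partial\Omega)$.
By (a), $\lambda_k(\alpha)$ is simple for large $\alpha$. By (b), it is
analytic there, and
$\alpha^2\lambda_k'(\alpha)=\norm{\alpha u_\alpha}_\partial^2$, where
$u_\alpha$ is its eigenfunction. Since
\[
 \norm{\nabla u_\alpha}_{L^2(\Omega)}^2
 +\alpha\norm{u_\alpha}_\partial^2\le\Lambda_k,
\]
the functions $u_\alpha$ are bounded in $H^1(\Omega)$ and their traces
tend to zero. Every weak limit point is therefore a normalized
Dirichlet eigenfunction for $\Lambda_k$. After a choice of signs,
$u_\alpha\to\phi_k$ weakly in $H^1(\Omega)$ and strongly in
$L^2(\Omega)$.

Let $v_\alpha\in H_0^1(\Omega)$ solve
$-\Delta v_\alpha=\lambda_k(\alpha)u_\alpha$. By (c),
$v_\alpha\to\phi_k$ in $H^2(\Omega)$, so
$g_\alpha=-\partial_\nu v_\alpha$ tends to $g=-\partial_\nu\phi_k$ in
$L^2(\partial\Omega)$. Green's formula for $v_\alpha$ and the weak
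equation for $u_\alpha$ give
\[
 \int_\Omega\nabla(u_\alpha-v_\alpha)\cdot\nabla\psi\dd x
 =\int_{\partial\Omega}(g_\alpha-\alpha u_\alpha)\psi\dd S,
 \qquad\psi\in H^1(\Omega).
\]
(Thus $u_\alpha-v_\alpha$ is a boundary torsion function in the sense
of~\cite{Ognibene}.) The choice $\psi=u_\alpha-v_\alpha$ yields
$\alpha\norm{u_\alpha}_\partial^2\le
\int_{\partial\Omega}g_\alpha u_\alpha\dd S$, and hence
$\norm{\alpha u_\alpha}_\partial\le\norm{g_\alpha}_\partial$. For fixed
$\psi$, the left side tends to zero. Since traces of $H^1$ functions
are dense in $L^2(\partial\Omega)$, it follows that
$\alpha u_\alpha\to g$ weakly in that space. Consequently,
\[
 \norm{g}_\partial
 \le\liminf_{\alpha\to+\infty}\norm{\alpha u_\alpha}_\partial
 \le\limsup_{\alpha\to+\infty}\norm{\alpha u_\alpha}_\partial
 \le\norm{g}_\partial.\qedhere
\]
\end{proof}

As $\calR'/\calR=\lambda_2'/\lambda_2-\lambda_1'/\lambda_1$ and
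$\Lambda_1$ is always simple, this proves \eqref{eq:limit}. The next
lemma reduces the sign of that limit to a comparison on one face.

\begin{lemma}\label{lem:criterion}
Let $\Omega$ be a bounded convex polytope with $\Lambda_2(\Omega)$
simple. Suppose that there are a face $\Gamma$, a point $c$ and numbers
$0<r<b$ such that $(x-c)\cdot\nu=b$ on $\Gamma$ and $(x-c)\cdot\nu=r$
on all other faces. Put
\[
 G_k=\int_\Gamma(\partial_\nu\phi_k)^2\dd S,\qquad k=1,2.
\]
If $G_2<G_1$, then $\calR_\Omega$ is analytic with $\calR_\Omega'>0$ on
some half-line $(\alpha_0,+\infty)$.
\end{lemma}

\begin{proof}
Put $z=x-c$. By (c), the vector field
$2(z\cdot\nabla\phi_k)\nabla\phi_k
+(\Lambda_k\phi_k^2-\abs{\nabla\phi_k}^2)z$
belongs to $W^{1,1}(\Omega)$. Its divergence is
$(2-n)\abs{\nabla\phi_k}^2+n\Lambda_k\phi_k^2$, and
$\nabla\phi_k=(\partial_\nu\phi_k)\nu$ on the boundary. Integration
gives Rellich's identity
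\begin{equation}\label{eq:rellich}
 2\Lambda_k=\int_{\partial\Omega}(z\cdot\nu)(\partial_\nu\phi_k)^2\dd S.
\end{equation}
In the present case it reads $2\Lambda_k=rF_k+(b-r)G_k$. Hence
\[
 \frac{F_2}{\Lambda_2}-\frac{F_1}{\Lambda_1}
 =\frac{b-r}{r}
  \left(\frac{G_1}{\Lambda_1}-\frac{G_2}{\Lambda_2}\right)>0,
\]
because $G_1>G_2\ge0$ and $\Lambda_1<\Lambda_2$. Now apply
Lemma~\ref{lem:limit} and \eqref{eq:limit}.
\end{proof}

\section{Monotonicity on rectangular boxes}
\label{sec:boxes}

The comparison of logarithmic derivatives below is that of Dai and
Sun~\cite[Sections~2 and~3]{DaiSun}, and the role of the longest edge
is due to Laugesen~\cite[Corollary~6.3]{Laugesen}. We read both from a
single implicit equation.

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
The $m$th Robin eigenvalue of $(-t,t)$ is $\mu_m(t)=\omega^2$, where
$\omega>0$ is the unique root of
$\omega t-\arctan(\alpha/\omega)=(m-1)\pi/2$. With
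$N_m(t)=\alpha+t(\alpha^2+\mu_m(t))$, implicit differentiation gives
\[
 \partial_\alpha\log\mu_m=\frac2{N_m},\qquad
 -\partial_t\mu_m=\frac{2\mu_m(\alpha^2+\mu_m)}{N_m}
 =\frac{2\mu_m}{t+\alpha/(\alpha^2+\mu_m)}.
\]
The last expression increases with $\mu_m$, so $\mu_2-\mu_1$ decreases
with $t$. By separation of variables, $\lambda_1(B;\alpha)$ is the sum
of the $\mu_1(t_j)$, and the gap of $B$ is the smallest of the gaps
$\mu_2(t_j)-\mu_1(t_j)$. Therefore
\begin{equation}\label{eq:box}
 \calR_B-1=\left(\frac{\mu_2(T)}{\mu_1(T)}-1\right)
 \bigg/\sum_{j=1}^n\frac{\mu_1(t_j)}{\mu_1(T)}.
\end{equation}
A constant trial function gives $t\mu_1\le\alpha$. Thus $N_1>2t\mu_1$,
and
\[
 \partial_tN_1=(\alpha^2+\mu_1)(1-2t\mu_1/N_1)>0.
\]
It follows that $N_1(t_j)\le N_1(T)<N_2(T)$. So the positive numerator
in \eqref{eq:box} has negative $\alpha$-derivative, while each term of
the denominator is nondecreasing in $\alpha$. This proves
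$\calR_B'<0$. The limits follow because $\mu_m(t)$ tends to
$((m-1)\pi/2t)^2$ as $\alpha\downarrow0$, and to $(m\pi/2t)^2$ as
$\alpha\to+\infty$.
\end{proof}

\section{Convex counterexamples}
\label{sec:counterexample}

For $\eps\ge0$, let
\[
 Q_\eps=\bigl\{(x,y):x>0,\ y>0,\ x+y<\pi,\ y>\eps(x-\pi/4)\bigr\},
 \qquad\Gamma=(0,\pi/4)\times\{0\}.
\]
Then $Q_0$ is a right isosceles triangle. For $\eps>0$, the set
$Q_\eps$ is a convex quadrilateral with $\Gamma$ as one side; see
Figure~\ref{fig:domain}.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{1pt}
\begin{picture}(130,138)(-5,-15)
\put(0,0){\line(0,1){120}}
\put(0,120){\line(1,-1){107.1}}
\put(30,0){\line(6,1){77.1}}
\qbezier[30](30,0)(75,0)(120,0)
\qbezier[6](107.1,12.9)(113.5,6.5)(120,0)
\put(34.8,36.1){\circle*{2.5}}
\put(39,35){$c$}
\put(12,66){$Q_\eps$}
\put(11,-13){$\Gamma$}
\linethickness{1.6pt}
\put(0,0){\line(1,0){30}}
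\end{picture}
\caption{The quadrilateral $Q_\eps$ inside the triangle $Q_0$. The
point $c$ is equidistant from the lines of three sides, and slightly
farther from the line of $\Gamma$.}
\label{fig:domain}
\end{figure}

Odd reflection in the hypotenuse identifies the Dirichlet
eigenfunctions of $Q_0$ with those of the square $(0,\pi)^2$ that are
odd about this diagonal. The eigenvalues are thus $j^2+m^2$ with
$1\le j<m$, namely $5,10,13,\dots$, and the first two eigenfunctions
are
\[
 \phi_1=\frac2\pi(\sin x\sin2y+\sin2x\sin y),\qquad
 \phi_2=\frac2\pi(\sin x\sin3y-\sin3x\sin y).
\]
On $y=0$ we find
\[
 \partial_y\phi_1=\frac4\pi\sin x\,(1+\cos x),\qquad
 \partial_y\phi_2=\frac8\pi\sin^3x=2(1-\cos x)\,\partial_y\phi_1.
\]
Since $0<2(1-\cos x)<2-\sqrt2<1$ for $0<x<\pi/4$, this gives
\begin{equation}\label{eq:triangle}
 \int_\Gamma(\partial_y\phi_2)^2\dd x<\int_\Gamma(\partial_y\phi_1)^2\dd x.
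\end{equation}

\begin{lemma}\label{lem:quadrilateral}
For all small $\eps>0$, the quadrilateral $Q_\eps$ and its side
$\Gamma$ satisfy the hypotheses of Lemma~\ref{lem:criterion}, including
$G_2<G_1$. Moreover, $r<\pi/3$ and
$\Lambda_2(Q_\eps)-\Lambda_1(Q_\eps)<6$.
\end{lemma}

\begin{proof}
\emph{Step 1. The point $c$.}
Let $c=(r,b)$ be the incenter of the triangle bounded by the lines
$x=0$, $x+y=\pi$ and $y=\eps(x-\pi/4)$. Its distance from each of these
lines is $r$, and its distance from the line of $\Gamma$ is $b$. The
distances from the second and third lines give
\[
 \pi-r-b=\sqrt2\,r,\qquad b=r\sqrt{1+\eps^2}+\eps(r-\pi/4).
\]
As $\eps\downarrow0$, we have $r\to\pi/(2+\sqrt2)\in(\pi/4,\pi/3)$.
Hence $\pi/4<r<\pi/3$ for small $\eps$, and the second equation then
shows that $b>r$.

\emph{Step 2. The eigenvalues and the side $\Gamma$.}
We have $Q_\eps\subset Q_0$, and each compact subset of $Q_0$ lies in
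$Q_\eps$ for small $\eps$. The min--max principle and the density of
$C_c^\infty(Q_0)$ in $H_0^1(Q_0)$ give
$\Lambda_k(Q_\eps)\to\Lambda_k(Q_0)$ for every $k$. The first three
limits are $5$, $10$ and $13$. So, for small $\eps$, the second
eigenvalue is simple and the gap is less than $6$.

For $k=1,2$, the Dirichlet eigenfunctions $\phi_{k,\eps}$ of $Q_\eps$,
extended by zero, are bounded in $H_0^1(Q_0)$. Every weak limit point
is a normalized eigenfunction for $\Lambda_k(Q_0)$, so
$\phi_{k,\eps}\to\phi_k$ in $L^2(Q_0)$ after a choice of signs. The
fixed square $S=(0,\pi/4)^2$ lies in every $Q_\eps$ and has $\Gamma$ as
a side. By (c) on $Q_\eps$, the functions $\phi_{k,\eps}$ are bounded
in $H^2(S)$, and hence converge weakly there to $\phi_k$. The trace map
$H^1(S)\to L^2(\Gamma)$ is compact, so
$\partial_y\phi_{k,\eps}\to\partial_y\phi_k$ in $L^2(\Gamma)$. Thus
\eqref{eq:triangle} gives $G_2<G_1$ for small $\eps$.
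\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Fix $\eps$, $r$ and $b$ as in Lemma~\ref{lem:quadrilateral}, and put
\[
 P=Q_\eps\times(-r,r)^{n-2},
\]
with $P=Q_\eps$ if $n=2$. The Dirichlet gap of $(-r,r)$ is
$3\pi^2/(4r^2)>27/4$, which exceeds that of $Q_\eps$. Hence
$\Lambda_2(P)$ is simple, and the first two eigenfunctions of $P$ are
$\phi_{1,\eps}$ and $\phi_{2,\eps}$ multiplied by the first
eigenfunction of the cube $(-r,r)^{n-2}$. In particular, $G_1$ and
$G_2$ have the same values on the face $\Gamma\times(-r,r)^{n-2}$ as
they had on $\Gamma$. The point $(r,b,0,\dots,0)$ is at distance $b$
from the hyperplane of this face, and at distance $r$ from those of all
other faces.

By Lemma~\ref{lem:criterion}, $\calR_P$ is analytic with $\calR_P'>0$
on a half-line $(\alpha_0,+\infty)$, where we may take $\alpha_0>0$.
Scaling gives $\lambda_k(sP;\alpha)=s^{-2}\lambda_k(P;s\alpha)$, and so
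$\calR_{sP}(\alpha)=\calR_P(s\alpha)$. Any $\Omega=sP$ with
$s>\alpha_0/\alpha_-$ has the required properties.
\end{proof}

\begin{remark}
For $n\ge3$ even the bend is unnecessary. Take the prism
$Q_0\times(-\pi/3,\pi/3)^{n-2}$, and put $\kappa=9(n-2)/4$. Its first
two Dirichlet eigenvalues are $5+\kappa$ and $10+\kappa$, and both are
simple. Let $r_0=\pi/(2+\sqrt2)$ be the inradius of $Q_0$. Applying
\eqref{eq:rellich} to each factor gives
\[
 \frac{F_k}{\Lambda_k}
 =\frac{5k\,(2/r_0)+\kappa\,(6/\pi)}{5k+\kappa},\qquad k=1,2.
\]
This weighted mean is larger for $k=2$, because $2/r_0>6/\pi$. By
\eqref{eq:limit}, a large dilate of the prism satisfies
Theorem~\ref{thm:counterexample}.
\end{remark}

On a triangle with $\Lambda_2$ simple, the limit \eqref{eq:limit}
vanishes, so our argument says nothing about polygons with fewer than
four sides.

\begin{question}
Is $\calR_\Omega$ decreasing on $(0,+\infty)$ when $\Omega$ is a
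triangle?
\end{question}

\end{document}
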